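\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}

\title{Two Zero-Sum Games Suffice for $7/25$-Approximate Nash Equilibria
in Symmetric Bimatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a symmetric $7/25$-approximate Nash equilibrium
of a symmetric bimatrix game can be found by solving two zero-sum games.
This simplifies and strengthens the $(1-1/\sqrt2+\delta)$ guarantee of
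\citet*{sjf}. Their sequence of repairs and its amortized analysis are
replaced by one mixing step and a weighted sum of three inequalities.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Finite games always have Nash equilibria \citep{nash}, but two players are
already enough to make the search for one $\mathsf{PPAD}$-complete
\citep*{dgp,cdt}. A common relaxation scales the payoffs to $[0,1]$ and
tolerates deviations that gain at most $\eps$. For any constant $\eps>0$,
such an $\eps$-approximate equilibrium can be found in quasi-polynomial time
\citep*{lmm}. For a small enough constant, polynomial time would contradict
the exponential-time hypothesis for $\mathsf{PPAD}$ \citep{rubinstein}. The
question is which constants polynomial time can reach.

We study this question for \emph{symmetric bimatrix games}
$\mathcal G=(A,A^\top)$ with $A\in[0,1]^{n\times n}$. The goal is a mixed
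strategy $p$, to be used by both players, with small regret
\[
  \Reg(p)\coloneqq\max_{i\in[n]}e_i^\top Ap-p^\top Ap .
\]

\paragraph{The frontier below one third.}
For fifteen years the record was the $1/3+\delta$ of \citet{ks}. It was
recently improved by \citet*{sjf}. For all integers $K\ge1$ and $m\ge2$,
their main theorem provides a polynomial-time algorithm with regret at most
\begin{equation}\label{eq:epsKm}
  \eps_{K,m}\coloneqq
  \frac{2m^2+2(K-2)m+K(K-1)+2}{6m^2+(8K-12)m+3(K-1)(K-2)} .
\end{equation}
Their algorithm takes a starting strategy from an $n^2\times n$ zero-sum
game, the \emph{saddle-gap game}, and repairs it up to $K$ times. Each repair
solves a zero-sum game of size at most $n\times n$ on a set of near-best
responses. The analysis treats rows inside and outside this set separately,
maintains two invariants by induction, and solves the resulting recurrences
under a harmonic schedule of weights. The bound tends to
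$1-1/\sqrt2\approx0.29289$ when $K\to\infty$ and $m/K\to1/\sqrt2$.

\paragraph{Our contribution.}
We show that one repair is enough if it is itself computed by a weighted
saddle-gap game. The proof applies one short lemma twice. It needs no
near-best-response sets, case distinctions, induction, recurrences or limits,
and the only outside fact it uses is that zero-sum games can be solved by
linear programming. The constant also improves, to $7/25=0.28$.

\subsection{Our Results}\label{sec:results}

One algorithm, run with two choices of weights, gives both parts of the
following theorem.

\begin{theorem}[Main result]\label{thm:main}
Let $\mathcal G=(A,A^\top)$ with $A\in[0,1]^{n\times n}$. In polynomial time
one can compute
\begin{enumerate}
\item[(a)] a symmetric $7/25$-approximate Nash equilibrium of $\mathcal G$,
by solving two zero-sum games of size $n^2\times n$;
\item[(b)] a symmetric $55/188$-approximate Nash equilibrium of $\mathcal G$,
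by solving one zero-sum game of size $n\times n$ and one of size
$n^2\times n$.
\end{enumerate}
\end{theorem}

Both constants are below $1-1/\sqrt2$, which is below every $\eps_{K,m}$.
So either part gives all the guarantees of \citet[Theorem~1.1]{sjf}, and with
them their corollaries for $3/10$ and $1-1/\sqrt2+\delta$. Their theorem also
records the number and sizes of the auxiliary games. Our games differ from
theirs, but part~(b) stays within those bounds even for $K=1$.

\begin{corollary}\label{cor:sjf}
For all integers $K\ge1$ and $m\ge2$, a symmetric $\eps_{K,m}$-approximate
Nash equilibrium of $\mathcal G$ can be computed in polynomial time by
solving one zero-sum game of size $n^2\times n$ and at most $K$ zero-sum
games of size at most $n\times n$. In fact, one game of the smaller size is
always enough.
\end{corollary}

\subsection{Technical Overview and Proof Strategy}\label{sec:overview}

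We describe part~(a) of Theorem~\ref{thm:main}.

\paragraph{Saddle-gap game.}
The first step is that of \citet{sjf}. If their game has value $v$, it
supplies a strategy $x$ with $\Reg(x)\le v$ and a strategy $a$ that earns at
least $2v$ against itself and at least $v$ against anything. We then look for
$z$ such that $p=(a+z)/2$ has small regret.

\paragraph{A shifted repair step.}
Consider the matrix $M_{ik}=A_{ik}+(Aa)_i-(Aa)_k$. The added term is
skew-symmetric, so every strategy has the same self-payoff in $M$ as in $A$.
On the other hand, $Mz$ equals $2Ap$ up to a constant vector. Controlling the
best responses to $z$ in $M$ therefore controls the best responses to $p$ in
$A$. We obtain $z$ from the saddle-gap game of $M$, with weight $1/2$ on the
subtracted term. This weight makes $z^\top Az$ cancel from the bound on
$\Reg(p)$.

\paragraph{From three candidates to one equilibrium.}
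Let $u$ be the value of this second game, and let $w$ be the strategy that
its maximizing player supplies. We will see that
\[
  \Reg(x)\le v,\qquad
  \Reg(w)\le1-\frac{3u}{2},\qquad
  \Reg(p)\le\frac{1+2u-3v}{4}.
\]
Adding these with weights $9$, $4$ and $12$ eliminates $u$ and $v$ and leaves
$7$ on the right. The weights sum to $25$, so one of the three regrets is at
most $7/25$.

\section{Related Work}\label{sec:related}

The closest work is that of \citet*{sjf}, and we know of no other proof of
their theorem. We take several ideas from it. The saddle-gap game is theirs,
and Lemma~\ref{lem:saddle} is their analysis of it with a weight inserted. So
is the outline of a repair: mix $a$ with the minimizer's strategy $z$ from a
second game, bound $a^\top Az$ using the first game, and keep the maximizer's
strategy as a fallback. Their single repair reaches
$\sqrt7/2-1\approx0.32288$. What is new here is the second game, that is, the
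skew-symmetric shift together with the matching weight.

Earlier results for symmetric games rest on quadratic programming.
\citet{ks} obtain $1/3+\delta$ from approximate KKT points, and \citet{az}
obtain $1/3$ whenever a semidefinite relaxation returns a solution of rank
two. For symmetric games whose payoffs are a fixed rescaling of $2T-T^\top$
with $T\in[0,1]^{n\times n}$, \citet{gondauri} obtains $1/5$ by choosing
between the two optimal strategies of one zero-sum game. That argument also
uses the fact that a skew-symmetric term does not affect self-payoffs.

For general bimatrix games, \citet*{bbm} reach about $0.364$ starting from an
auxiliary zero-sum game. \citet{czumaj} start from the zero-sum games given by
each player's own matrix, as we do in part~(b). The descent method of
\citet{ts} builds its candidates from both primal and dual solutions of a
linear program and reaches $0.3393+\delta$. It was refined to $1/3+\delta$ by
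\citet*{dfm}, and recently to about $0.30954+\delta$ by \citet{lili}. These
guarantees do not require the output profile to be symmetric.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta_n$ for the set of mixed strategies on $[n]=\{1,\dots,n\}$
and $e_1,\dots,e_n$ for the pure ones. The input matrix $A$ has rational
entries in $[0,1]$, and running times refer to its binary length.

In the profile $(p,p)$ of $\mathcal G$, a player earns $p^\top Ap$ by staying
and $e_i^\top Ap$ by switching to $i$. Hence $(p,p)$ is an $\eps$-approximate
Nash equilibrium exactly when $\Reg(p)\le\eps$.

In every zero-sum game below, the row player maximizes. By the minimax theorem
\citep{vn}, a finite zero-sum game has a value $v$, a mixed row strategy
earning at least $v$ against each column, and a mixed column strategy holding
each row to at most $v$. For rational payoffs, linear programming finds all
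three exactly in polynomial time \citep{schrijver}.

\section{The Weighted Saddle-Gap Game}\label{sec:saddle}

For $M\in\mathbb R^{n\times n}$ and $\theta\ge0$, let $\mathcal S(M,\theta)$
be the zero-sum game with rows $(i,j)\in[n]^2$, columns $k\in[n]$, and payoffs
\[
  M_{ik}-\theta M_{kj}.
\]
A \emph{solution} of this game is a triple $(v,x,a)$, where $v$ is the value,
$x$ is an optimal column strategy, and $a$ is the distribution of $i$ under an
optimal row strategy.

The game of \citet{sjf} is $\mathcal S(A,1)$. In $\mathcal S(A,0)$ the index
$j$ plays no role, so solving it amounts to solving the $n\times n$ zero-sum
game $A$.

\begin{lemma}\label{lem:saddle}
Suppose that $y^\top My\ge0$ for all $y\in\Delta_n$. Then every solution
$(v,x,a)$ of $\mathcal S(M,\theta)$ satisfies
\begin{enumerate}
\item[(i)] $e_i^\top Mx\le v+\theta\,x^\top Mx$ for all $i\in[n]$;
\item[(ii)] $a^\top Ma\ge(1+\theta)v$;
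\item[(iii)] $a^\top My\ge v$ for all $y\in\Delta_n$, provided that $M$ has
nonnegative entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Optimality of $x$ says that $e_i^\top Mx-\theta\,x^\top Me_j\le v$ for all
$i,j$. Averaging over $j\sim x$ gives~(i).

Let $b$ be the distribution of $j$ under the optimal row strategy that defines
$a$. That strategy earns at least $v$ against every $y\in\Delta_n$, so
\[
  a^\top My\ge v+\theta\,y^\top Mb .
\]
This gives~(iii). Taking $y=b$ shows that $a^\top Mb\ge v$, and taking $y=a$
then gives~(ii).
\end{proof}

\section{The Saddle-Gap Algorithm with One Shifted Repair}\label{sec:algorithm}

Algorithm~\ref{alg:main} has two parameters. The weight $\lambda$ selects the
first game. The weight $\alpha$ is used both in the second game and in the
mixture. Part~(a) of Theorem~\ref{thm:main} takes $(\lambda,\alpha)=(1,1/2)$,
and part~(b) takes $(\lambda,\alpha)=(0,3/4)$.

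\begin{algorithm}[ht]
\caption{Saddle-Gap Algorithm with One Shifted Repair}
\label{alg:main}
\begin{algorithmic}[1]
\Require $A\in[0,1]^{n\times n}$, $\lambda\in\{0,1\}$, and a rational
$\alpha\in(0,1)$
\State Compute a solution $(v,x,a)$ of $\mathcal S(A,\lambda)$.
\State Set $M_{ik}\coloneqq A_{ik}+\frac{1-\alpha}{\alpha}
\bigl((Aa)_i-(Aa)_k\bigr)$ for all $i,k\in[n]$.
\State Compute a solution $(u,z,w)$ of $\mathcal S(M,\alpha)$.
\State Set $p\coloneqq(1-\alpha)a+\alpha z$.
\State \Return $(q,q)$, where $q\in\{x,w,p\}$ has the least regret in
$\mathcal G$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Algorithm}\label{sec:analysis}

We bound the regret of each candidate in terms of $u$ and $v$, and then
eliminate $u$ and $v$.

\subsection{Regret of the Three Candidates}

\begin{lemma}\label{lem:three}
The strategies computed by Algorithm~\ref{alg:main} satisfy
\begin{align}
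  \Reg(x)&\le v,\label{eq:x}\\
  \Reg(w)&\le1-(1+\alpha)u,\label{eq:w}\\
  \Reg(p)&\le\alpha u+(1-\alpha)^2\bigl(1-(1+\lambda)v\bigr)
           -\alpha(1-\alpha)v.\label{eq:p}
\end{align}
\end{lemma}

\begin{proof}
The matrix $M-A$ is skew-symmetric, so $y^\top My=y^\top Ay\ge0$ for all
$y\in\Delta_n$. Lemma~\ref{lem:saddle} therefore applies to both games.
Part~(i) for the first game gives $\Reg(x)\le v-(1-\lambda)x^\top Ax\le v$,
which is \eqref{eq:x}. Part~(ii) for the second game gives
$w^\top Aw=w^\top Mw\ge(1+\alpha)u$. No entry of $A$ exceeds $1$, so
\eqref{eq:w} follows.

For every $i$, the definitions of $p$ and $M$, followed by part~(i) for the
second game, give
\[
  e_i^\top Ap
  =\alpha\,e_i^\top Mz+(1-\alpha)\,z^\top Aa
  \le\alpha u+\alpha^2\,z^\top Az+(1-\alpha)\,z^\top Aa .
\]
From this we subtract
\[
  p^\top Ap=(1-\alpha)^2\,a^\top Aa
   +\alpha(1-\alpha)\bigl(a^\top Az+z^\top Aa\bigr)+\alpha^2\,z^\top Az .
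\]
The terms in $z^\top Az$ cancel, leaving
\[
  \Reg(p)\le\alpha u+(1-\alpha)^2\bigl(z^\top Aa-a^\top Aa\bigr)
   -\alpha(1-\alpha)\,a^\top Az .
\]
Here $z^\top Aa\le1$, while $a^\top Aa\ge(1+\lambda)v$ and $a^\top Az\ge v$ by
parts~(ii) and~(iii) for the first game. This proves \eqref{eq:p}.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $(\lambda,\alpha)=(1,1/2)$, Lemma~\ref{lem:three} gives
\[
  9\Reg(x)+4\Reg(w)+12\Reg(p)\le9v+(4-6u)+(6u+3-9v)=7 .
\]
The weights sum to $25$, so the least of the three regrets is at most $7/25$.
For $(\lambda,\alpha)=(0,3/4)$, the lemma gives
\[
  28\Reg(x)+48\Reg(w)+112\Reg(p)\le28v+(48-84u)+(84u+7-28v)=55 .
\]
Now the weights sum to $188$, so the least regret is at most $55/188$.

The second game has size $n^2\times n$. The first has size $n^2\times n$ when
$\lambda=1$ and reduces to size $n\times n$ when $\lambda=0$. It is solved in
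polynomial time, so $a$ and $M$ have polynomial binary length. Hence the second
game and the final comparison also take polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sjf}]
By Theorem~\ref{thm:main}(b), it is enough to show that
\[
  \frac{55}{188}<1-\frac1{\sqrt2}<\eps_{K,m}.
\]
The first inequality is equivalent to $188^2<2\cdot133^2$, that is,
$35344<35378$. For the second, put $r=m-1$. The numerator of \eqref{eq:epsKm}
is $N=2r^2+2Kr+K^2+K$ and its denominator is $D=6r^2+8Kr+3K^2-K>0$. Then
\[
  (2+\sqrt2)N-D=(\sqrt2-1)\bigl(\sqrt2\,r-K\bigr)^2+(3+\sqrt2)K>0,
\]
so $\eps_{K,m}=N/D>1/(2+\sqrt2)=1-1/\sqrt2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The saddle-gap game can supply the repair as well as the starting point. After
a skew-symmetric shift and a change of weight, a second use of it gives a
better guarantee than the amortized analysis gives for any number of repairs.
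We chose the weights to keep the arithmetic short and do not claim that $7/25$
is optimal. We leave open whether a bounded number of zero-sum games can reach
$1/4$, and whether a similar shift helps in games that are not symmetric.

\end{document}
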